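# Gaussian approximation of photon number states

Claude

*Autonomous unpublished manuscript*

## Introduction

Dias and König [DK] and Hahn, Takagi, Ferrini and Yamasaki [HTFY] simulate bosonic circuits by writing the input as a superposition of Gaussian states. The cost depends on the number of terms, the *Gaussian rank*. Cottier and Chabaud [CC] proved lower bounds for the smaller class of coherent states. In particular, they showed that the $n$-photon state $|n\rangle$ is a limit of superpositions of $n+1$ coherent states and of no fewer. They asked for lower bounds on the approximate Gaussian rank, where squeezing is allowed. In this paper we determine the order of growth of this rank for $|n\rangle$, up to a power of $\log n$.

We use the Fock space $\mathcal F$ of entire functions
$$f=\sum_{m\ge0}c_me_m,\qquad e_m=\frac{z^m}{\sqrt{m!}},\qquad \|f\|^2=\sum|c_m|^2<\infty .$$
The state $|n\rangle$ is $e_n$. The Gaussian states are the non-zero multiples of
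$$\exp(az+bz^2/2),\qquad a\in\mathbb C,\quad |b|<1.$$
Let $F(n,r)$ be the supremum of the fidelity $|\langle e_n,f\rangle|^2$ over all unit vectors $f$ that are linear combinations of at most $r$ Gaussian states. There is no restriction on the coefficients, the displacements or the squeezing. Our main result, Theorem 5.3, states that
$$c\,\min\Bigl(1,\frac r{n^{1/3}}\Bigr)\le F(n,r)\le C\,\frac{r\,(\log n)^{2/3}}{n^{1/3}}\qquad(n\ge2).$$
So for every fixed error the approximate Gaussian rank of $|n\rangle$ is $n^{1/3+o(1)}$.

Wei, Wu, Liu and Liu [WWLL] recently proved that the Gaussian rank of tensor powers of a fixed non-Gaussian state grows exponentially with the number of copies. Reardon-Smith [Re] obtained exponential bounds for fermionic Gaussian states and for coherent states. Our problem concerns a single mode, and we know of no earlier lower bound for it that grows with $n$ at fixed error. A comparison of spaces of derivatives does not give one. Polynomials of degree at most $k$ in $z$ and $d/dz$ produce a space of dimension $k+1$ from a Gaussian state, and a space of dimension at most $2k+1$ from $e_n$.

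The difficulty is that the coefficients may be arbitrarily large and cancel each other. We therefore work with the differential equation that the $r$ terms satisfy, which does not depend on the coefficients. In Sect. 1 we describe how the symbol of such an equation changes when one solution is added. In Sect. 2 we show that, at most points of the unit circle, the symbol has no small zeros. For this the solutions are added in an order that depends on the point. In Sect. 3 we construct a squeezed state whose photon number is concentrated near $n$. In Sect. 4 we use it to turn states into functions on the circle. The theorem follows in Sect. 5.

Wronskians are a classical tool for sums with few terms, see [VP] and [KKPS]. The idea of treating the terms one at a time and estimating logarithmic derivatives in measure goes back to Nazarov's proof of the Turán lemma [Na]. The lower bound for $F(n,r)$ comes from the familiar averaging over rotations, which was used for coherent states in [JDA] and [MA].

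Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 1. Annihilating operators

Let $\Omega\subset\mathbb C^*$ be a connected open set that contains the unit circle, and let $D=\zeta\,d/d\zeta$. We identify the circle with $\mathbb T=\mathbb R/\mathbb Z$ by $\zeta=e^{2\pi i\theta}$. The Lebesgue measure of $E\subset\mathbb T$ is denoted by $|E|$.

We need two elementary facts. For $\rho\ge0$ and $\theta\in\mathbb T$ one has
$$|1-\rho e^{2\pi i\theta}|\ge 2\operatorname{dist}(\theta,0).\tag{1}$$
Indeed, the left side is at least $|\sin2\pi\theta|$ if $\operatorname{dist}(\theta,0)\le1/4$, and it is at least $1$ otherwise. For $t>0$ one has
$$J(t):=\int_0^1\log\Bigl(1+\frac tv\Bigr)dv=\log(1+t)+t\log\Bigl(1+\frac1t\Bigr).$$
Hence
$$J(t)\le Ct\log n\qquad\text{if } n\ge2,\ t\ge1/n.\tag{2}$$

**1.1 Definition.** *A holomorphic function $g$ on $\Omega$ without zeros is called admissible if its logarithmic derivative has the form*
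$$\mu=\frac{Dg}g=\frac p{q^2}$$
*with polynomials $p$ and $q\ne0$ such that $\deg p\le4$ and $\deg q\le2$.*

By induction, $D^ig/g$ is then a polynomial of degree at most $4i$ divided by $q^{2i}$.

Let $g_1,\dots,g_m$ be linearly independent admissible functions, with logarithmic derivatives $\mu_j=p_j/q_j^2$. For a subset $S\subset\{1,\dots,m\}$ with $k$ elements there is a unique operator
$$L_S=D^k+a_{k-1}D^{k-1}+\dots+a_0$$
with meromorphic coefficients that annihilates the $g_j$, $j\in S$. Its kernel is their span. Its *symbol* is
$$\Lambda_S(\zeta,\xi)=\xi^k+a_{k-1}(\zeta)\xi^{k-1}+\dots+a_0(\zeta).$$
In particular, $\Lambda_\emptyset=1$.

Consider the determinant with rows indexed by $0\le i\le k$ and with columns
$$\bigl(q_j^{2k}D^ig_j/g_j\bigr)_i\quad(j\in S),\qquad(\xi^i)_i .$$
It is a polynomial $P_S(\zeta,\xi)=\sum_iP_{S,i}(\zeta)\xi^i$ of degree at most $4k^2$ in $\zeta$. The coefficient $P_{S,k}$ is the Wronskian of the $g_j$, $j\in S$, times a non-zero factor. So it is not zero, and Cramer's rule gives
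$$\Lambda_S=P_S/P_{S,k}.$$

**1.2 Lemma.** *Let $\#S=k$ and $j\notin S$. For every $\xi\in\mathbb C$ there is a rational function $X_{S,j}(\cdot,\xi)$ such that*
$$\Lambda_{S\cup\{j\}}=(\xi-\mu_j+X_{S,j})\,\Lambda_S$$
*and such that, for every $M>0$,*
$$\int_{\mathbb T}\log\Bigl(1+\frac{|X_{S,j}(\theta,\xi)|}M\Bigr)d\theta\le8(k+1)^2J(1/M).$$
*Apart from finitely many values of $\xi$, it is given by one rational function of $(\zeta,\xi)$.*

*Proof.* We have $L_Sg_j=Rg_j$, where
$$R=\frac Q{P_{S,k}\,q_j^{2k}}$$
and $Q$ is a non-zero polynomial of degree at most $4k^2+4k$. The operator $(D-\mu_j-DR/R)L_S$ is monic and annihilates $g_j$ and all $g_i$, $i\in S$. Hence it equals $L_{S\cup\{j\}}$. For the symbols this means
$$\Lambda_{S\cup\{j\}}=(\xi-\mu_j-DR/R)\Lambda_S+D\Lambda_S .$$
There are finitely many $\xi$ for which $\Lambda_S(\cdot,\xi)$ vanishes identically. For these we take $X_{S,j}=0$. For all other $\xi$ we take
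$$X_{S,j}=\frac{DU}U,\qquad U=\frac{\Lambda_S(\cdot,\xi)}R=\frac{P_S(\cdot,\xi)\,q_j^{2k}}Q .$$
This proves the identity.

The function $U$ has at most $8(k+1)^2$ zeros and poles $z_\nu\in\mathbb C$, counted with multiplicity. On the unit circle, (1) gives
$$|X_{S,j}|\le\sum_\nu\frac1{|\zeta-z_\nu|}\le\sum_\nu\frac1{2\operatorname{dist}(\theta,\theta_\nu)}$$
for suitable $\theta_\nu\in\mathbb T$. The function $t\mapsto\log(1+t)$ is subadditive, and $2\operatorname{dist}(\theta,\theta_\nu)$ is uniformly distributed in $[0,1]$. The estimate follows. $\square$

## 2. The zeros of the symbol

In this section $n$ is an integer with $\log n\ge8$. We put $\tau=n^{-1/3}$.

**2.1 Definition.** *An admissible function $g$ is called $n$-admissible if there is a set $Z\subset\mathbb T$ of one or two points such that $\mu=Dg/g$ satisfies*
$$|\mu(\theta)|\ge\frac n2\operatorname{dist}(\theta,Z)^2\qquad\text{whenever }\operatorname{dist}(\theta,Z)\ge2\tau .$$

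Let $g_1,\dots,g_m$, $m\le r$, be linearly independent $n$-admissible functions with sets $Z_1,\dots,Z_m$. We write $L$ and $\Lambda$ for the operator and the symbol that belong to the whole family. We put
$$\kappa=\frac{n^{1/3}}{(\log n)^{2/3}},\qquad\delta=\frac r\kappa,$$
and we assume $\delta\le1/2$. Then $\kappa\ge2$.

Let $\ell_0$ be the power of $2$ with $1/(2\kappa)\le\ell_0<1/\kappa$. Since $\log n\ge8$, we have $\ell_0\ge2\tau$. By a *dyadic arc* we mean an arc $[i\ell,(i+1)\ell)\subset\mathbb T$, where $\ell$ is a power of $2$ with $\ell_0\le\ell\le1$. There are at most $C\log n$ possible lengths.

For a dyadic arc $I$ we define
$$I^*=\{\theta;\ \operatorname{dist}(\theta,I)<|I|\},\qquad N(I)=\{j;\ Z_j\cap I^*\ne\emptyset\}.$$
If $I\ne\mathbb T$, we denote by $I^+$ the dyadic arc of twice the length that contains $I$. Then $N(I)\subset N(I^+)$, and we put
$$T(I)=N(I^+)\setminus N(I),\qquad M_I=\frac n2|I|^2.$$
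Definition 2.1 gives
$$|\mu_j(\theta)|\ge M_I\qquad(\theta\in I,\ j\in T(I)).\tag{3}$$
A point lies in $I^*$ for at most three arcs $I$ of a given length. Hence
$$\sum_{|I|=\ell}\#N(I)\le6r,\qquad\sum_{|I|=\ell}\#T(I)\le12r.\tag{4}$$
We call $I$ *crowded* if $\#N(I)>\kappa|I|$.

**2.2 Lemma.** *The union of the crowded arcs has measure at most $12\delta$.*

*Proof.* From the arcs $I^*$ with $I$ crowded we choose a minimal subfamily with the same union. It covers no point more than twice. The sets $Z_j$ have at most $2r$ points together, counted with multiplicity. So $\sum\#N(I)\le4r$ over the subfamily. Since $|I^*|\le3|I|<3\,\#N(I)/\kappa$, the union has measure at most $12r/\kappa$. $\square$

Suppose that $\theta$ lies in no crowded arc, and let $I_0\subset I_1\subset\dots\subset\mathbb T$ be the dyadic arcs that contain it. We have $\#N(I_0)\le\kappa\ell_0<1$. So we obtain a chain
$$\emptyset=N(I_0)\subset N(I_1)\subset\dots\subset N(\mathbb T)=\{1,\dots,m\}.$$
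We add the functions $g_j$ in this order, and within each $T(I)$ by increasing index. The indices that precede $j\in T(I)$ form the set
$$S(I,j)=N(I)\cup\{i\in T(I);\ i<j\}.$$
It is important that this set depends only on $I$ and $j$, and not on $\theta$. We abbreviate $X_{I,j}=X_{S(I,j),j}$.

For each $\xi$, and for all but finitely many such $\theta$, Lemma 1.2 gives
$$\Lambda(\theta,\xi)=\prod_{\substack{I\ni\theta\\ I\ne\mathbb T}}\ \prod_{j\in T(I)}\bigl(\xi-\mu_j(\theta)+X_{I,j}(\theta,\xi)\bigr).\tag{5}$$
To estimate this product we introduce two functions on $\mathbb T$:
$$Y(\theta,\xi)=\sum_{I\ni\theta}\ \sum_{j\in T(I)}\log\Bigl(1+\frac{|X_{I,j}(\theta,\xi)|}{M_I}\Bigr),\qquad B(\theta)=\sum_{I\ni\theta}\#T(I)\,J\Bigl(\frac1{\tau M_I}\Bigr).$$
In both sums $I$ runs through the dyadic arcs $I\ne\mathbb T$ for which $I^+$ is not crowded.

**2.3 Lemma.** *For every $\xi\in\mathbb C$ one has*
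$$\int_{\mathbb T}Y(\theta,\xi)\,d\theta\le C\delta,\qquad\int_{\mathbb T}B(\theta)\,d\theta\le C\delta.$$

*Proof.* If $I^+$ is not crowded and $j\in T(I)$, then
$$\#S(I,j)+1\le\#N(I^+)\le2\kappa|I|.$$
By Lemma 1.2 and (2), the term $(I,j)$ contributes to the first integral at most
$$C\,\frac{\kappa^2|I|^2\log n}{M_I}\le C\,\frac{\kappa^2\log n}n .$$
By (4) there are at most $Cr\log n$ terms. Their sum is at most $Cr\kappa^2(\log n)^2/n=C\delta$.

By (2) and (4), the second integral is at most
$$C\sum_{\ell\ge\ell_0}r\ell\,\frac{\log n}{\tau n\ell^2}\le C\,\frac{r\kappa\log n}{\tau n}=C\,\frac{r(\log n)^{1/3}}{n^{1/3}}\le C\delta ,$$
where $\ell$ runs through the dyadic lengths. $\square$

The next result says that, at most points, a linear combination of the $g_j$ is small compared with its derivatives.

**2.4 Proposition.** *Let $h$ be a linear combination of at most $r$ functions that are $n$-admissible, and let $\delta=r(\log n)^{2/3}n^{-1/3}$. There are a measurable set $E\subset\mathbb T$ and a measurable function $\sigma:E\to[0,1/2]$ such that*
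$$|\mathbb T\setminus E|\le C\delta,\qquad\int_E\sigma\,d\theta\le C\delta,$$
*and*
$$|h|\le\sum_{k\ge1}\frac{(\tau\sigma)^k}{k!}\,|D^kh|\qquad\text{on }E.$$

*Proof.* If $\delta>1/2$ we take $E=\emptyset$. Otherwise we discard dependent functions and are in the situation above, with $Lh=0$.

Let $E_1$ be the set of all $\theta$ that lie in no crowded arc and satisfy $Y(\theta,0)\le\log(3/2)$. We remove the finitely many points where a coefficient of $L$ has a pole or where (5) is not valid for $\xi=0$. Lemmas 2.2 and 2.3 give $|\mathbb T\setminus E_1|\le C\delta$.

Let $\theta\in E_1$. For each factor of (5), the number $t=|X_{I,j}(\theta,0)|/M_I$ is at most $1/2$. By (3),
$$|-\mu_j+X_{I,j}(\theta,0)|\ge|\mu_j|(1-t)\ge|\mu_j|(1+t)^{-2}.$$
In particular, $\Lambda(\theta,0)\ne0$. Again by (3),
$$|\xi-\mu_j+X_{I,j}(\theta,\xi)|\le|\mu_j|\Bigl(1+\frac{|\xi|}{M_I}\Bigr)\Bigl(1+\frac{|X_{I,j}(\theta,\xi)|}{M_I}\Bigr).$$
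We write
$$\frac{\Lambda(\theta,\xi)}{\Lambda(\theta,0)}=\prod_{i=1}^m\Bigl(1-\frac\xi{\xi_i(\theta)}\Bigr)=1+\sum_{k=1}^m\alpha_k(\theta)\xi^k .$$
For every $\xi$ and almost every $\theta\in E_1$ we have shown that
$$\log\Bigl|\frac{\Lambda(\theta,\xi)}{\Lambda(\theta,0)}\Bigr|\le\sum_{\substack{I\ni\theta\\ I\ne\mathbb T}}\#T(I)\log\Bigl(1+\frac{|\xi|}{M_I}\Bigr)+Y(\theta,\xi)+2Y(\theta,0).\tag{6}$$

Let $\omega$ be the distribution of $\xi=e^{2\pi it}/(\tau v)$, where $(t,v)$ is uniformly distributed in $(0,1)^2$. We define
$$\sigma(\theta)=\int\log\Bigl|\frac{\Lambda(\theta,\xi)}{\Lambda(\theta,0)}\Bigr|\,d\omega(\xi).$$
By Jensen's formula, the contribution of a zero $\xi_i$ to $\sigma$ is
$$\int_0^1\log^+\frac1{\tau v|\xi_i|}\,dv .$$
This equals $1/(\tau|\xi_i|)$ if $\tau|\xi_i|\ge1$, and it is greater than $1$ otherwise. In particular, $\sigma\ge0$.

Integrating (6) with respect to $\omega$, we obtain for almost every $\theta\in E_1$
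$$\sigma(\theta)\le B(\theta)+\int Y(\theta,\xi)\,d\omega(\xi)+2Y(\theta,0).$$
Lemma 2.3 and Fubini's theorem give $\int_{E_1}\sigma\le C\delta$. So the set
$$E=\{\theta\in E_1;\ \sigma(\theta)\le1/2\}$$
satisfies the first two assertions.

For $\theta\in E$, no zero contributes more than $1/2$ to $\sigma$. Hence $\sum_i1/|\xi_i|=\tau\sigma$, and therefore $|\alpha_k|\le(\tau\sigma)^k/k!$. The equation $Lh=0$, evaluated at $\theta$, reads
$$h=-\sum_{k\ge1}\alpha_kD^kh.$$
This proves the last assertion. $\square$

## 3. A squeezed state

Let
$$\psi_m(x)=(2^mm!\sqrt\pi)^{-1/2}H_m(x)e^{-x^2/2}$$
be the Hermite functions. We recall the generating function, the recursion and Mehler's formula:
$$\sum_m\psi_m(x)e_m(z)=\pi^{-1/4}\exp\bigl(-x^2/2+\sqrt2\,xz-z^2/2\bigr),\tag{7}$$
$$\sqrt{m+1}\,\psi_{m+1}=\sqrt2\,x\,\psi_m-\sqrt m\,\psi_{m-1},\tag{8}$$
$$\sum_m\psi_m(x)^2t^m=\frac1{\sqrt{\pi(1-t^2)}}\exp\Bigl(-x^2\,\frac{1-t}{1+t}\Bigr)\qquad(0<t<1).\tag{9}$$
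We also use two classical consequences of the Plancherel–Rotach asymptotics, see [Sz], §8.22 and §8.91. For $m\ge1$,
$$\sup_{x\in\mathbb R}|\psi_m(x)|\le Cm^{-1/12},\qquad\psi_m\bigl(\sqrt{2m+1}\bigr)\ge c\,m^{-1/12}.\tag{10}$$

Now let $n\ge2$. We put
$$\tau=n^{-1/3},\qquad s=e^{-\tau},\qquad x=\sqrt{2n+1},\qquad\lambda=\sqrt{4n+2},$$
and
$$w_m=s^{m-n}\,\frac{\psi_m(x)}{\psi_n(x)} .$$
Then $w_n=1$. By (7),
$$\Phi=\sum_mw_me_m=\text{const}\cdot\exp\bigl(\lambda sz-s^2z^2/2\bigr)$$
is a Gaussian state.

**3.1 Lemma.** *There is an absolute constant $C_0$ such that*
$$|w_m|\le C_0\,e^{-\tau|m-n|}\qquad(m\ge0).$$

*Proof.* For $m\ge n$ this follows from (10). For $m\le n$ it is enough, again by (10), to show that
$$\psi_m(x)^2\le Cn^{-1/6}e^{-4\tau(n-m)}.\tag{11}$$
For $m\le n$ we have $\sqrt2\,x\ge\sqrt m+\sqrt{m+1}$. So (8) gives, by induction,
$$0<\psi_0(x)\le\psi_1(x)\le\dots\le\psi_n(x).$$
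Let $l=\lceil n^{1/3}\rceil$, so that $\tau l\le2$. If $n-l<m\le n$, then (11) follows from $\psi_m(x)\le\psi_n(x)$ and (10).

If $m\le n-l$, we use (9) with $t=e^{-4\tau}$. Since
$$x^2\tanh2\tau\ge2n\bigl(2\tau-\tfrac83\tau^3\bigr)=4n\tau-\tfrac{16}3,$$
we obtain
$$l\,\psi_m(x)^2\le\sum_{k=m}^{m+l-1}\psi_k(x)^2\le e^{4\tau(m+l)}\sum_{k\ge0}\psi_k(x)^2e^{-4\tau k}\le C\tau^{-1/2}e^{-4\tau(n-m)}.$$
As $\tau^{-1/2}/l\le n^{-1/6}$, this gives (11). $\square$

## 4. The transform to the circle

For $f=\sum c_me_m\in\mathcal F$ we define
$$\hat f(\zeta)=\sum_{m\ge0}w_mc_m\zeta^{m-n}.$$
Up to the factor $\zeta^{-n}$, its values on the unit circle are the overlaps of $f$ with the rotations of $\Phi$. By Lemma 3.1, the function $\hat f$ is holomorphic on
$$\Omega=\{\zeta;\ 0<|\zeta|<e^\tau\}.$$
We have $\int_{\mathbb T}\hat f\,d\theta=c_n$. Parseval's identity, Lemma 3.1 and the inequality $t^ke^{-\tau t}\le k!\,\tau^{-k}$ for $t\ge0$ give the following lemma.

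**4.1 Lemma.** *For all $k\ge0$,*
$$\|D^k\hat f\|_{L^2(\mathbb T)}\le C_0\,k!\,\tau^{-k}\,\|f\|.$$

We now compute the transform of $G=\exp(az+bz^2/2)$. For $|B|<1$, the usual Gaussian integral shows that the sum of the products of corresponding coefficients of $\exp(Az+Bz^2/2)$ and $G$, with respect to the basis $(e_m)$, is
$$(1-Bb)^{-1/2}\exp\frac{Aa+(A^2b+a^2B)/2}{1-Bb}.$$
We put $u=s\zeta$ and take $A=\lambda u$, $B=-u^2$. This gives
$$\hat G=\text{const}\cdot\zeta^{-n}(1+bu^2)^{-1/2}\exp\frac{\lambda au+(\lambda^2b-a^2)u^2/2}{1+bu^2}$$
with a non-zero constant. Applying $D=u\,d/du$ to the exponent, we obtain
$$\frac{(au+\lambda bu^2)(\lambda-au)}{(1+bu^2)^2}.$$
The two factors in the numerator have sum $\lambda(1+bu^2)$, and $\lambda^2/4=n+1/2$. Hence
$$\frac{D\hat G}{\hat G}=\frac{1-bu^2}{2(1+bu^2)}-y^2,\qquad y=\frac{\lambda-2au-\lambda bu^2}{2(1+bu^2)}.\tag{12}$$

**4.2 Lemma.** *Let $\log n\ge8$. For every Gaussian state $G$, the function $\hat G$ is $n$-admissible.*

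*Proof.* The function $\hat G$ has no zeros in $\Omega$. By (12) it is admissible, with $q=1+bs^2\zeta^2$.

We factor
$$\lambda-2au-\lambda bu^2=\lambda(1-\gamma_1u)(1-\gamma_2u),\qquad|\gamma_1|\le|\gamma_2|.$$
Then $\gamma_1\gamma_2=-b$, so $|\gamma_1|<1$. Let $|\zeta|=1$ and $v_i=\gamma_iu$. We have
$$|1+bu^2|=|1-v_1v_2|=|(1-v_1)+v_1(1-v_2)|\le2\max_i|1-v_i|.$$
Therefore
$$|y|\ge\frac\lambda4\min_i|1-v_i|.$$
Let $Z=\{\theta_1,\theta_2\}$, where $\theta_i$ is chosen such that $\gamma_ie^{2\pi i\theta_i}\ge0$, and let $d=\operatorname{dist}(\theta,Z)$. By (1), we have $|y|\ge\lambda d/2$, and so $|y|^2\ge nd^2$.

The first term in (12) has absolute value at most $1/(1-s^2)\le2/\tau$. If $d\ge2\tau$, then $nd^2\ge4/\tau$. In this case (12) gives $|D\hat G/\hat G|\ge nd^2/2$. $\square$

## 5. The approximation theorem

We combine the transform with the result of Sect. 2.

**5.1 Proposition.** *Let $n\ge2$, and let $f\in\mathcal F$ be a linear combination of at most $r$ Gaussian states. Then*
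$$|\langle e_n,f\rangle|^2\le C\,\frac{r(\log n)^{2/3}}{n^{1/3}}\,\|f\|^2 .$$

*Proof.* For $\log n<8$ this holds if $C$ is large enough. So let $\log n\ge8$ and $\|f\|=1$. By Lemma 4.2, Proposition 2.4 applies to $h=\hat f$. Let $E$, $\sigma$ and $\delta$ be as there. Since $\sigma\le1/2$, we have on $E$
$$|h|\le\sigma H,\qquad H=\sum_{k\ge1}2^{1-k}\,\frac{\tau^k|D^kh|}{k!}.$$
Lemma 4.1 gives $\|H\|_{L^2}\le2C_0$ and $\|h\|_{L^2}\le C_0$. By the Cauchy–Schwarz inequality,
$$|\langle e_n,f\rangle|=\Bigl|\int_{\mathbb T}h\,d\theta\Bigr|\le2C_0\Bigl(\int_E\sigma^2\Bigr)^{1/2}+C_0\,|\mathbb T\setminus E|^{1/2}\le C\sqrt\delta.\qquad\square$$

The same estimate holds in the presence of further modes. A Gaussian state on $k$ modes is a non-zero multiple of $\exp({}^ta z+{}^tzBz/2)$, where $B$ is a symmetric matrix of operator norm less than $1$.

**5.2 Corollary.** *Let a normalized state on any finite number of modes be a superposition of at most $r$ Gaussian states. For $n\ge2$, the probability of finding exactly $n$ photons in a given mode is at most $Cr(\log n)^{2/3}n^{-1/3}$.*

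*Proof.* Write the state as $f(z_1,z')$, where $z_1$ belongs to the given mode. For fixed $z'$, the function $f(\cdot,z')$ is a linear combination of at most $r$ Gaussian states on one mode. The probability is the integral of $|\langle e_n,f(\cdot,z')\rangle|^2$ with respect to the standard complex Gaussian measure in $z'$. The integral of $\|f(\cdot,z')\|^2$ is $1$. Now apply Proposition 5.1. $\square$

For the opposite direction we average the state $\Phi$ of Sect. 3 over $r$ rotations. With $\eta=e^{2\pi i/r}$, the function
$$f(z)=\frac1r\sum_{k=0}^{r-1}\eta^{-kn}\,\Phi(\eta^kz)=\sum_{m\equiv n\bmod r}w_me_m$$
is a linear combination of $r$ Gaussian states. It satisfies $\langle e_n,f\rangle=1$, and Lemma 3.1 gives
$$\|f\|^2\le1+2C_0^2\sum_{k\ge1}e^{-2\tau kr}=1+\frac{2C_0^2}{e^{2\tau r}-1}.\tag{13}$$
Its fidelity with $e_n$ is $\|f\|^{-2}$. This is at least $(1+C_0^2/(\tau r))^{-1}$, and it is at least $1-\varepsilon$ as soon as $2\tau r\ge\log(1+2C_0^2/\varepsilon)$.

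For $0<\varepsilon<1$, the *$\varepsilon$-approximate Gaussian rank* $\chi_\varepsilon(n)$ of $|n\rangle$ is the least $r$ such that some normalized superposition of $r$ Gaussian states has fidelity at least $1-\varepsilon$ with $|n\rangle$. Proposition 5.1 and (13) together give our main result.

**5.3 Theorem.** *There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $r\ge1$,*
$$c\,\min\Bigl(1,\frac r{n^{1/3}}\Bigr)\le F(n,r)\le C\,\frac{r\,(\log n)^{2/3}}{n^{1/3}}.$$
*For all $0<\varepsilon<1$,*
$$c\,(1-\varepsilon)\,\frac{n^{1/3}}{(\log n)^{2/3}}\le\chi_\varepsilon(n)\le C\,n^{1/3}\log\frac2\varepsilon .$$
*In particular, $\chi_\varepsilon(n)=n^{1/3+o(1)}$ for every fixed $\varepsilon$.*

We do not know whether the factor $(\log n)^{2/3}$ can be removed. The theorem also does not determine the limit of $\chi_\varepsilon(n)$ for fixed $n$ as $\varepsilon\to0$.

## References

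[CC] Cottier, F., Chabaud, U.: *Lower bounds on coherent state rank,* arXiv:2604.00766 (2026)

[DK] Dias, B., König, R.: *Classical simulation of non-Gaussian bosonic circuits,* arXiv:2403.19059 (2024)

[HTFY] Hahn, O., Takagi, R., Ferrini, G., Yamasaki, H.: *Classical simulation and quantum resource theory of non-Gaussian optics,* arXiv:2404.07115 (2024)

[JDA] Janszky, J., Domokos, P., Adam, P.: *Coherent states on a circle and quantum interference,* Phys. Rev. A **48**, 2213–2219 (1993)

[KKPS] Kayal, N., Koiran, P., Pecatte, T., Saha, C.: *Lower bounds for sums of powers of low degree univariates,* Proceedings of ICALP 2015, 810–821 (2015)

[MA] Marshall, J., Anand, N.: *Simulation of quantum optics by coherent state decomposition,* arXiv:2305.17099 (2023)

[Na] Nazarov, F. L.: *Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type,* St. Petersburg Math. J. **5**, 663–717 (1994)

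[Re] Reardon-Smith, O.: *Exponential lower bounds on ranks in fermionic and bosonic linear optics,* arXiv:2610.03699 (2026)

[Sz] Szegő, G.: *Orthogonal Polynomials,* 4th ed., Amer. Math. Soc. Colloquium Publications **23** (1975)

[VP] Voorhoeve, M., van der Poorten, A. J.: *Wronskian determinants and the zeros of certain functions,* Indag. Math. **37**, 417–424 (1975)

[WWLL] Wei, F., Wu, K.-W., Liu, Z., Liu, Z.-W.: *Robust exponential lower bounds for fermionic and bosonic Gaussian ranks,* arXiv:2610.02172 (2026)
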